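\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pol}{\mathop{\rm Pol}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\rsum}{\sideset{}{^{\rm reg}}\sum}
\newcommand{\psum}{\sideset{}{'}\sum}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On higher-loop corrections to energy\\[2mm]
of spinning strings in $S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the circular string in $S^5$ with spins $J_1$ and $J_2=J_3$, whose
one-loop energy was studied numerically in hep-th/0408187. We determine the
order $\lambda$ part of the dimension of the dual operator to all orders in
$1/J$, $J=J_1+2J_2$, at fixed $J_2/J$ and for any winding number. The nested
Bethe equations reduce to one closed equation for the Laplace transform of a
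Baxter function, and this equation is solved by taking residues. The derivation
makes the usual assumption that the resolvents have a $1/J$ expansion, and applies
when $J_2/J$ is not too large. We give explicit expressions for the
$\lambda/J^3$ and $\lambda/J^4$ terms and test them against direct solutions of
the Bethe equations. According to the asymptotic Bethe ansatz, these terms are
the leading two-loop and three-loop corrections to the string energy.
\end{abstract}

\section{Introduction}

Strings with large spins in $S^5$ allow one to follow the AdS/CFT duality order
by order in the inverse spin. The basic stable example is the circular string of
\cite{ft2,ft3}, with spins $J_1$, $J_2=J_3$ and winding number $k\ge1$. We set
\begin{equation}
M=J_2=J_3\ ,\qquad J=J_1+2M\ ,\qquad q=\frac{2M}{J}\ .
\end{equation}
The dual operator is an eigenstate of the $SU(3)$ spin chain of length $J$
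\cite{mz,emz}. At large $J$ and fixed $q$ its dimension is
\begin{equation}\label{exp}
\Delta=J+\frac{\lambda}{2}\,\ve+O(\lambda^2)\ ,\qquad
\ve=\sum_{\ell\ge0}\frac{\ve_\ell(q,k)}{J^{\ell+1}}\ ,\qquad \ve_0=qk^2\ .
\end{equation}
On the string side $J\sim\sqrt\lambda$, so $\ve_\ell$ corresponds to $\ell$
loops in the sigma model.

Frolov, Park and Tseytlin \cite{fpt} evaluated the one-loop string coefficient
$d_1$, the counterpart of $\ve_1/2$, numerically. The disagreement with gauge
theory that they reported was removed by the anomaly term in the Bethe equations
\cite{btz,hlps}. The one-loop order is now understood in general. The $1/J$
correction is a sum over fluctuation energies \cite{bf}, also for nested Bethe
equations and for the full superstring \cite{gv}. The one-loop terms that are
non-analytic in $\lambda$ \cite{bt} are known for this string as well \cite{fk}.

Less is known at higher orders. Gromov and Kazakov \cite{gk} found the second
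correction for the $SL(2)$ chain from the Baxter equation. Their method can be
iterated, but each order needs a matching to Airy-type solutions at the branch
points. Astolfi, Grignani, Harmark and Orselli \cite{agho} obtained the $SU(2)$
and $SL(2)$ circular string energies to all orders in $1/J$, but only to fourth
order in the winding number. They also found that the $\zeta$-regularized
Landau--Lifshitz model \cite{mtt} does not reproduce the full two-loop term.
These results concern rank one sectors. The recent strong coupling solution of
the quantum spectral curve \cite{dr} is an expansion at fixed excitation level,
which is a different regime. We know of no earlier determination of the
functions $\ve_\ell(q,k)$ with $\ell\ge2$.

In this paper we find all of them. We shall show that they follow from the large
$p$ expansion of a function $y(p)$ obeying
\begin{equation}\label{main}
y(p)=\frac{J_1+3}{p}+\frac{M+2}{p-k}+\frac{M+2}{p+k}
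+\sum_a\Pol_{p=p_a}\ \frac{d}{dp}\log\big[y(p)-y(p-n_a)\big]\ .
\end{equation}
Here $a$ labels the fluctuation modes, $n_a$ is the mode number, and $p_a$ is an
explicit algebraic function of $q,k,n_a$. The symbol $\Pol$ denotes the principal
part, taken after expanding in $1/J$. Each order of $y$ is then given directly by
lower orders. There is no integral equation to solve and no matching to perform.
The two-loop and three-loop coefficients are given in (\ref{e2}) and (\ref{e3}).

Two known ideas enter the derivation. WKB solutions are regular at turning points
in the momentum representation \cite{maslov}; an exact version of this change of
representation for spin chains is the bispectral duality of \cite{mtv}. Also, the
first finite-size correction is governed by poles at the fluctuation points
\cite{bf,gk}. The new step is the condition at these points expressed by
(\ref{main}), which holds to all orders.

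As in \cite{gk,gv}, we assume that the resolvents of the Bethe roots have an
asymptotic $1/J$ expansion. We take $q>0$ fixed and small enough that the
fluctuation points stay off the cuts. The identification of $\ve_2,\ve_3$ with
string loop coefficients relies in addition on the asymptotic Bethe ansatz
(see section 4). We do not perform a world-sheet computation.

\section{Structure of higher-loop corrections}

Let $v=2\pi u$, where $u$ is the usual rapidity, and write
$F^{[j]}(v)=F(v+i\pi j)$. If $P(v)$ is the polynomial whose zeros $v_j$ are the
$2M$ momentum-carrying roots, then
\begin{equation}
\ve=\sum_{j=1}^{2M}\frac{1}{v_j^2+\pi^2}\ .
\end{equation}
We use the Wronskian form of the nested Bethe equations \cite{klwz,ps}. To a Bethe
state correspond three polynomials $F_i$, of degrees $M$, $M+1$ and $J_1+2$, with
$\det(F_i^{[2]},F_i,F_i^{[-2]})\propto v^J$. They solve the Baxter equation
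\begin{equation}\label{bax}
(v-i\pi)^JF^{[3]}-T_1F^{[1]}+T_2F^{[-1]}-(v+i\pi)^JF^{[-3]}=0
\end{equation}
with polynomial $T_{1,2}$. The zeros of the solution $Q$ of degree $M$ are the
auxiliary roots. For any basis $Q_\pm$ of the solutions of degree at most $M+1$,
\begin{equation}
P\ \propto\ Q_+^{[1]}Q_-^{[-1]}-Q_+^{[-1]}Q_-^{[1]}\ .
\end{equation}
Note that if $F$ solves (\ref{bax}), then so does $e^{nv}F$ for any integer $n$.

The state dual to the circular string is invariant under $v\to-v$ \cite{emz}. In
the variable $x=v/J$, the zeros of $P$ condense on two cuts ${\cal C}_\pm$ near
$x=\pm1/k$, with mode numbers $\pm k$. The zeros of $Q$ lie on the imaginary axis.
We describe this by monic $Q_\pm$ of degree $M+1$ with zeros condensing on
${\cal C}_\pm$, so that $Q\propto Q_+-Q_-$. Our assumption is that in this basis
$\partial_v\log Q_\pm$ has an asymptotic expansion in $1/J$, uniformly in $x$
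outside any neighbourhood of ${\cal C}_\pm$.

The quasimomenta are
\begin{equation}\label{qm}
p_\pm(x)=\pm k+\lim_{J\to\infty}\partial_v\log Q_\pm\ ,\qquad
p_0(x)=\frac1x-p_+(x)-p_-(x)\ .
\end{equation}
They are the three solutions of (see Appendix A)
\begin{equation}\label{curve}
x=G(p)\ ,\qquad G(p)=\frac{1-q}{p}+\frac{q\,p}{p^2-k^2}\ .
\end{equation}
The functions $p_\pm$ cover two bounded regions around $p=\pm k$, which we call
the inner sheets. The function $p_0$ covers the rest of the $p$-plane, the outer
sheet.

We shall need the solutions of $G(p)=G(p-n)$ with integer $n\neq0$, which we call
double points. For $n\ge1$ define
\begin{equation}\label{Om}
p_{n,\pm}=\frac{n+\Omega_{n,\pm}}{2}\ ,\qquad
\Omega_{n,\pm}^2=n^2+2k^2(2-3q)\pm2k\sqrt{4(1-q)n^2-k^2q(8-9q)}\ ,
\end{equation}
with signs fixed by $\Omega_{n,\pm}\to n\pm2k$ as $q\to0$. Up to a factor,
$n\Omega_{n,\pm}$ are the light bosonic frequencies of \cite{ft3,fpt}. The double
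points are
\begin{equation}\label{list}
(p_a,n_a)=(p_{n,\pm},\,n)\ ,\ \ (-p_{n,\pm},\,-n)\ ,\qquad
(n,\pm)\neq(k,-),\ (2k,-)\ .
\end{equation}
In each case $p_a$ is on the outer sheet and $p_a-n_a$ is on an inner sheet.

Divide (\ref{bax}) by $v^J$. Its coefficients are then analytic for $x\ne0$. Away
from the cuts they have a $1/J$ expansion, because the two equations for $Q_\pm$
can be solved for $T_{1,2}$. Cauchy's formula extends this expansion across the
cuts and branch points. With $\partial_v$ replaced by $p$, the Baxter operator
${\cal B}$ has the leading symbol
\begin{equation}
B(x,p)=\prod_{j=0,\pm}2i\sin\pi\big(p-p_j(x)\big)\ .
\end{equation}
We have $\prod_j(p-p_j)=p(p^2-k^2)(x-G(p))/x$. Therefore near any point with
$x\neq0,\infty$
\begin{equation}\label{fact}
B(x,p)=(\hbox{non-vanishing analytic function})\times\prod_n\big(x-G(p-n)\big)\ ,
\end{equation}
where the product contains the integers $n$ whose factors vanish at that point.

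Now pass to the Laplace transform, defined by its saddle point expansion:
\begin{equation}
f(p)=\int dv\,e^{-pv}F(v)\ ,\qquad
y(p)=-\frac{f'(p)}{f(p)}=J\,G(p)+\sum_{\ell\ge1}J^{1-\ell}\,y_\ell(p)\ .
\end{equation}
On the inner sheets we take $F=e^{\pm kv}Q_\pm$. On the outer sheet we take the
third WKB solution $F_0$, written out in Appendix B. In all three cases
${\cal B}f=0$, where $x$ now acts as $\hat x=-J^{-1}\partial_p$. At order $\ell$
this equation has the form
\begin{equation}\label{wkb}
\partial_xB\big(G(p),p\big)\,y_\ell(p)=
\hbox{polynomial in $y_1,\dots,y_{\ell-1}$ and their derivatives}\ ,
\end{equation}
with coefficients analytic wherever $G(p)\neq0,\infty$. This determines $y_\ell$
uniquely. Hence the three sheets give a single function $y_\ell(p)$, which is odd
by the symmetry $v\to-v$. By (\ref{fact}), $\partial_xB$ vanishes on the curve
only at double points. In particular, $y_\ell$ is regular at the branch points.
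We shall find $y$ from its remaining singularities.

Consider first the inner sheets. The expansion of $Q_\pm$ is regular there, and
the saddle point is non-degenerate since $G'(p_\pm)\,p_\pm'=1$. So $y_\ell$ is
regular at all points of the inner sheets with finite $x$. These include the
points with $x=0$ and the points $p_a-n_a$.

Next consider $x=\infty$, i.e.\ $p=\mu$ with $\mu=0,\pm k$. There
$F=e^{\mu v}v^Ne^{J\Phi(x)}$, with $\Phi$ analytic at $x=\infty$ in each order.
We have $N=M+1$ for $\mu=\pm k$, and $N=J_1+2$ for $\mu=0$ (Appendix B). The
substitution $v=Js/(p-\mu)$ turns $f$ into $(p-\mu)^{-N-1}$ times an integral
whose expansion is analytic and non-zero at $p=\mu$. Thus $y$ has a simple pole
with residue exactly $N+1$. This gives the first three terms of (\ref{main}).

It remains to consider $p=p_a$. The function $f(p-n_a)$ is the transform of
$e^{n_av}F$, so it also solves the Baxter equation. Its logarithmic derivative is
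regular at $p_a$, because $p_a-n_a$ lies on an inner sheet. Dividing symbols by
$x-G(p-n_a)$ order by order in $1/J$, we can write
\begin{equation}
{\cal B}=\widetilde{\cal B}\,\big(\hat x-J^{-1}y(p-n_a)\big)+r(p)\ ,
\end{equation}
where the symbol of $\widetilde{\cal B}$ is analytic near $(G(p_a),p_a)$. Acting
on $f(p-n_a)$ shows that $r=0$. Acting on $f(p)$ then gives
\begin{equation}
\widetilde{\cal B}\,\Big(\big[y(p)-y(p-n_a)\big]f(p)\Big)=0\ .
\end{equation}
Exactly two factors in (\ref{fact}) vanish at a double point. The leading symbol
of $\widetilde{\cal B}$ is therefore $x-G(p)$ times a non-vanishing function, and
the recursion (\ref{wkb}) for $\widetilde{\cal B}$ is not singular at $p_a$. So
its WKB solution has a regular logarithmic derivative:
\begin{equation}\label{local}
y(p)-\frac{d}{dp}\log\big[y(p)-y(p-n_a)\big]\quad
\hbox{is regular at $p_a$ to all orders in $1/J$}\ .
\end{equation}
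We now know all principal parts of $y$. In Appendix B we show that $y_\ell$ equals
the sum of its principal parts, taken symmetrically in $n_a\to-n_a$. This completes
the derivation of (\ref{main}).

The energy is contained in the behaviour of $y$ at large $p$. As
${\rm Im}\,p\to-\infty$ one has $F_0\simeq(v-2\pi i)^J/P^{[-3]}$, up to terms
exponentially small in $p$ (Appendix B). Shifting $v$ by $2\pi i$ gives
\begin{equation}\label{asym}
f(p)\simeq{\rm const}\cdot e^{-2\pi ip}\int dv\,e^{-pv}\,v^J
\exp\sum_{r\ge1}\frac{\sigma_r}{r}v^r\ ,\qquad
\sigma_r=\sum_j\frac1{(v_j+i\pi)^r}\ .
\end{equation}
Integrating term by term we get
\begin{equation}\label{mr}
y\simeq2\pi i+\frac{J+1}{p}+\sum_{r\ge1}\frac{m_r}{p^{r+1}}\ ,\qquad
\exp\sum_{r\ge1}\frac{m_r}{r\,p^r}
=\sum_{j\ge0}\frac{(J+j)!}{J!\ p^j}\ [v^j]\exp\sum_{r\ge1}\frac{\sigma_r}{r}v^r\ ,
\end{equation}
where $[v^j]$ extracts the coefficient of $v^j$. For even $r$ the same
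coefficients are sums of residues (Appendix B):
\begin{equation}\label{mres}
m_r=(2M+4)\,k^r+\rsum_a\ \Res_{p=p_a}\,p^r\,y(p)\ .
\end{equation}
The regulated sum is defined by summing over $|n_a|\le N$, expanding at large $N$
in powers of $N+\frac12$, and keeping the constant term. This prescription is
derived in Appendix B, so there is no regularization ambiguity.

Since $P$ is even, all $\sigma_r$ can be expanded in the power sums
$\sum_jv_j^{-2r}=O(J^{1-2r})$. At leading order (\ref{mr}) is a triangular system
expressing $m_2,m_4,\dots$ through these power sums. It can therefore be inverted
to any order in $1/J$. Thus (\ref{main}), (\ref{mr}) and (\ref{mres}) determine
every $\ve_\ell$.

\section{Results of explicit evaluation}

Through three loops we need only two of the relations (\ref{mr}):
\begin{align}
m_2&=(J+1)(J+2)\,\sigma_2+(J+1)\,\sigma_1^2\ ,\\
m_4&=(J+1)(J+2)\big[(J+3)(J+4)\,\sigma_4+(2J+5)\,\sigma_2^2\big]+O(J^{-1})\ .
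\end{align}
Evenness of $P$ gives $\sigma_1=-i\pi\ve$, $\sigma_3=O(J^{-3})$ and
$\sigma_2=\ve-2\pi^2\sigma_4+O(J^{-5})$. Eliminating the $\sigma_r$ we find
\begin{equation}\label{en}
(J+1)(J+2)\,\ve=m_2+\pi^2(J+1)\,\ve^2
+2\pi^2\,\frac{m_4-(J+1)(J+2)(2J+5)\,\ve^2}{(J+3)(J+4)}+O(J^{-3})\ .
\end{equation}

For any function $g$ write $\delta_ag(p)=g(p)-g(p-n_a)$. The function
$\delta_aG$ has a simple zero at $p_a$. The first three orders of (\ref{main}) are
\begin{align}
y_1(p)&=\frac3p+\frac{4p}{p^2-k^2}+\psum_{n\ge1,\,\pm}\frac{2p}{p^2-p_{n,\pm}^2}\ ,
\label{y1}\\
y_2(p)&=\frac{d}{dp}\sum_a\Pol_{p=p_a}\frac{\delta_ay_1}{\delta_aG}
=-\sum_a\frac1{A_a}\Big[\frac{2}{(p-p_a)^3}+\frac{C_a}{(p-p_a)^2}\Big]\ ,
\label{y2}\\
y_3(p)&=\frac{d}{dp}\sum_a\Pol_{p=p_a}
\Big[\frac{\delta_ay_2}{\delta_aG}
-\frac12\Big(\frac{\delta_ay_1}{\delta_aG}\Big)^2\Big]\ .
\end{align}
The prime omits $(k,-)$ and $(2k,-)$, and
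\begin{align}
A_a&=G'(p_a)-G'(p_a-n_a)\ ,\\
C_a&=\lim_{p\to p_a}\Big[y_1(p)-\frac1{p-p_a}\Big]-y_1(p_a-n_a)
-\frac{G''(p_a)-G''(p_a-n_a)}{2A_a}\ .
\end{align}
Accordingly $m_2=Jqk^2+R_1+R_2/J+R_3/J^2+\dots$ and $m_4=Jqk^4+S_1+\dots$, where
\begin{align}
R_1&=4k^2+\rsum_ap_a^2\ ,\qquad\qquad S_1=4k^4+\rsum_ap_a^4\ ,\\
R_2&=-2\rsum_a\frac{1+p_aC_a}{A_a}\ ,\label{R2}\\
R_3&=-2\rsum_a\ \Res_{p=p_a}\ p\,
\Big[\frac{\delta_ay_2}{\delta_aG}
-\frac12\Big(\frac{\delta_ay_1}{\delta_aG}\Big)^2\Big]\ .
\end{align}

At one loop (\ref{en}) gives $\ve_1=R_1-3qk^2$. Using
$\Omega_{n,+}^2+\Omega_{n,-}^2=2n^2+4k^2(2-3q)$, together with $p_{k,-}=0$ and
$p_{2k,-}=k$ for the omitted terms, we obtain
\begin{equation}\label{e1}
\ve_1=\rsum_{n\ge1}n\,(\Omega_{n,+}+\Omega_{n,-})
=qk^2+\sum_{n\ge1}\Big[n\,(\Omega_{n,+}+\Omega_{n,-})-2n^2+2qk^2\Big]\ .
\end{equation}
This is the sum over fluctuation energies expected from \cite{bf,gv}. At $q=1$ it
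reduces to the expression of \cite{btz}.

The next two orders of (\ref{en}) give the new coefficients. The two-loop one is
\begin{equation}\label{e2}
\ve_2=-2\rsum_a\frac{1+p_aC_a}{A_a}-3\ve_1-2qk^2+\pi^2k^4\,q\,(2-3q)\ ,
\end{equation}
and the three-loop one is
\begin{equation}\label{e3}
\ve_3=R_3-3\ve_2-2\ve_1+\pi^2\big[\,2S_1-7k^4q\,(2-q)-6qk^2\ve_1\big]\ .
\end{equation}
They are double and triple mode sums of algebraic functions, exact in $q$ and $k$.
The sum in (\ref{e2}) needs only one subtraction. If $X_n$ denotes the total of its
terms with $|n_a|=n$, then $X_n={\rm const}+O(n^{-2})$ by Appendix B, and the
regulated sum is $\lim_{N\to\infty}[\sum_{n\le N}X_n-(N+\frac12)X_N]$.

The small $q$ expansion is carried out in Appendix C. With $\xi=\pi^2k^2$ it gives
\begin{align}
\ve_1&=-k^2\Big[\Big(\frac12+\frac\xi6\Big)q^2
+\Big(\frac{11}{32}-\frac{\xi}{12}+\frac{\xi^2}{90}\Big)q^3+O(q^4)\Big]\ ,\\
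\ve_2&=k^2\Big[\,q+\Big(\frac{11}{16}-\frac\xi6+\frac{\xi^2}{45}\Big)q^2
+O(q^3)\Big]\ ,\qquad\quad \ve_3=O(q^2)\ .\label{small}
\end{align}
To test these results, set $q=2M/J$ and re-expand at fixed $M$:
\begin{equation}\label{fixM}
\frac{\ve}{k^2}=\frac{2M}{J^2}-\frac{2M(M-1)+\frac23\xi M^2}{J^4}
-\Big(\frac{11}{4}-\frac{2\xi}{3}+\frac{4\xi^2}{45}\Big)\frac{M^2(M-1)}{J^5}
+O(J^{-6})\ .
\end{equation}
This vanishes for the BPS state $M=0$. For $M=1$ the Bethe equations reduce to
$(v_1+i\pi)^J=(v_1-i\pi)^J$, so that $\ve=\frac{2}{\pi^2}\sin^2\frac{\pi k}{J}$, in
agreement with (\ref{fixM}). For $M=2$ we solve the nested Bethe equations directly
in Appendix D and again find agreement, for all $k$. Given $\ve_1$, these
comparisons confirm each of the two-loop and three-loop coefficients in
(\ref{small}).

Finally, let us relate (\ref{e1}) to Table 1 of \cite{fpt}, where the moduli of the
frequencies were summed. In the notation of that paper, the characteristic
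polynomials give at large $\kappa$ the light frequencies $n\Omega_{n,\pm}/2\kappa$
for bosons and $[r^2-(1-q)k^2]/2\kappa$ for fermions. The latter have
$r\in{\mathbb Z}+\frac12$ and are doubly degenerate. Finitely many of these
frequencies are negative (see \cite{gv0} on the labelling of frequencies). If the
sum with signs equals $\ve_1/2$, the tabulated quantity should be
\begin{equation}
d_1^{\,\rm table}=\frac{\ve_1}{2}+\sum_{0<n<2k}n\,|\Omega_{n,-}|
-2\sum_{0<r<k\sqrt{1-q}}\big[(1-q)k^2-r^2\big]\ .
\end{equation}
At $q=0$ this equals $-k/2$, which explains the linear dependence on $k$ observed
in \cite{fpt}. Evaluating it by hand at $(k,q)=(1,\frac1{12})$, $(1,\frac12)$ and
$(2,\frac1{12})$ gives $-0.34$, $0.17$ and $0.26$, which are the tabulated values.

\section{Concluding remarks}

We have reduced the $1/J$ expansion of the three-spin circular state to the
recursion (\ref{main}), and have written out its solution two orders beyond the
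known one-loop term.

These two orders have a direct meaning in string theory. In the asymptotic Bethe
ansatz \cite{bs,bes} the coupling enters in two ways. The Zhukovsky variables give
a regular expansion in $\lambda/J^2$. The dressing phase contains non-trivial
functions of $\lambda$, but at fixed $q$ it first affects the energy at order
$J^{-5}$ \cite{bt,mtt2}. Lower orders are thus the same at weak and strong coupling.
Including the classical $\lambda^2$ term of the solution of \cite{ft2}, we obtain
\begin{equation}
E=J+\frac{\lambda\,qk^2}{2J}+\frac{\lambda\,\ve_1}{2J^2}
+\frac{4\lambda\,\ve_2-\lambda^2qk^4}{8J^3}
+\frac{\lambda\,\ve_3+2\lambda^2d_2}{2J^4}+O(J^{-5})\ .
\end{equation}
Here $d_2$ is the subleading one-loop coefficient of \cite{fpt}. It follows from
the known frequencies and we have not evaluated it. All contributions of two or more
string loops through order $J^{-4}$ are given by (\ref{e2}) and (\ref{e3}). A
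two-loop Green--Schwarz computation near this solution, whose fluctuation
Lagrangian has constant coefficients, would test (\ref{e2}).

Our derivation stops at the value of $q$ where a double point first reaches a cut.
In the $SU(2)$ chain the roots rearrange at such a point, while the classical
energy continues analytically \cite{bbg}. We expect that (\ref{e2}) and (\ref{e3})
likewise hold as long as all $\Omega_{n,\pm}$ are real, but we have not shown
this.\footnote{For $k=1$ this means $q<3/4$. For $k\ge2$ the bound
$q\le1-(1-\frac1{2k})^2$ quoted in \cite{fpt} is not sufficient. By (\ref{Om}) one
also needs $k^2q(8-9q)\le4(1-q)$, which fails, for example, at $k=2$, $q=1/4$.}

The condition (\ref{local}) used only that $p$ is a coordinate on the curve and that
one of the two solutions meeting at a double point is regular. It should therefore
extend to other rational solutions of $SU(N)$ chains. For $J_2\ne J_3$ one would
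also have to treat a double point joining the two inner sheets.

\appendix

\section{Classical curve and its double points}

The classical Bethe equations with mode numbers $\pm k$ state that $p_\pm$ and $p_0$
in (\ref{qm}) are exchanged across ${\cal C}_\pm$. So $p$ is a single-valued
function on a three-sheeted cover of the $x$-sphere. Its only pole is the simple
pole of $p_0$ at $x=0$. Hence $p$ is a global coordinate and $x$ is a rational
function of $p$. The poles of this function are fixed by the large $x$ behaviour
$p_\pm\simeq\pm k+q/2x$ and $p_0\simeq(1-q)/x$. This gives (\ref{curve}).

For $p-p'=n\neq0$, clearing denominators in $G(p)=G(p')$ and dividing by $n$ gives
\begin{equation}
(pp')^2-(2-3q)k^2\,pp'-(1-q)k^2(n^2-k^2)=0\ .
\end{equation}
Since $(p+p')^2=n^2+4pp'$, we find $(p+p')^2=\Omega^2_{n,\pm}$. Two of the solutions
are spurious. For small $q$ one has $\Omega_{k,-}=-k$ and $\Omega_{2k,-}=0$, and then
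both $p$ and $p'$ are poles of $G$. Up to the exchange of $p$ and $p'$, the
remaining solutions are those in (\ref{list}).

For small $q$ the inner sheets are approximately discs around $\pm k$ with radius of
order $\sqrt q$. Uniformly in $n$,
\begin{equation}
p_{n,\pm}=n\pm k+O(q)\ ,\qquad p_{n,\pm}-n=\pm k+O(q)\ .
\end{equation}
Thus there are two points $p_a$ near each integer $m\ne0,\pm k$. Both are on the
outer sheet, and their partners $p_a-n_a$ are on the two inner sheets. The zeros of
$\delta_aG$ are simple, since $G'(p_a-n_a)$ is of order $1/q$ while $G'(p_a)$ is
bounded. No double point joins the two inner sheets, so three factors in
(\ref{fact}) never vanish together.

\section{Large $p$ behaviour and regulated sums}

Let $\nabla F=F^{[1]}-F^{[-1]}$ and $H=F^{[1]}Q_+^{[-1]}-F^{[-1]}Q_+^{[1]}$. By the
Jacobi identity, $H^{[1]}P^{[-1]}-H^{[-1]}P^{[1]}$ is proportional to $Q_+$ times the
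$3\times3$ determinant built from $F,Q_+,Q_-$. Setting this determinant equal to $v^J$
gives, up to normalization, the third solution of (\ref{bax}):
\begin{equation}\label{F0}
F_0=Q_+\,\nabla^{-1}\bigg[\frac{P}{Q_+^{[1]}Q_+^{[-1]}}\
\nabla^{-1}\frac{v^JQ_+}{P^{[1]}P^{[-1]}}\bigg]\ .
\end{equation}
Here $\nabla^{-1}=(2i\sin\pi\partial_v)^{-1}$ acts on WKB series. Modulo integers,
the two functions on which it acts have leading logarithmic derivatives $\nu_-$ and
$\nu_+$, where $\nu_\pm=p_0-p_\pm$. We use three properties of (\ref{F0}).

(i) At $x=\infty$ we have $\nu_\pm\simeq\mp k+(1-\frac32q)/x$, so $\nabla^{-1}$ can be
expanded as $(2\pi i\,\partial_v)^{-1}(1+O(\partial_v^2))$. It raises the power of $v$
by one and preserves analyticity at $x=\infty$ in each order. Counting powers gives
$F_0\sim v^{J_1+2}$, as used in section 2.

(ii) Each order of $\partial_v\log F_0$ is a polynomial in $\cot\pi\nu_+$ and
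$\cot\pi\nu_-$ with coefficients meromorphic at $x=0$. The saddle point expansion
preserves this form. So $y_\ell$ is such a polynomial, with coefficients meromorphic
at $p=\infty$.

(iii) As ${\rm Im}\,p\to-\infty$ the cotangents tend to $i$ exponentially fast, and
$\nabla^{-1}$ becomes the shift $e^{-i\pi\partial_v}$. Then (\ref{F0}) reduces to
$(v-2\pi i)^J/P^{[-3]}$, as used in (\ref{asym}).

We can now show that $y_\ell$ is the sum of its principal parts. At large $n$,
\begin{equation}
p_{n,\pm}=n\pm k\sqrt{1-q}+O(1/n)\ ,\qquad A_a\to\frac{2}{qk^2}\ .
\end{equation}
For small $q>0$ the number $2k\sqrt{1-q}$ is not an integer, so the poles stay
separated. The sum (\ref{y1}) is then bounded away from its poles. For $\ell\ge2$
the principal parts given by (\ref{local}) contain no simple poles, and by induction
their coefficients are bounded in $a$. Their sum therefore converges and is bounded
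away from the poles. The difference between $y_\ell$ and this sum is entire, and by
(ii) it is a polynomial. By (\ref{mr}) it is bounded on the negative imaginary axis,
so it is a constant. It is odd, so it vanishes.

To derive (\ref{mres}), let $h=p^ry_\ell$. The identity
\begin{equation}
\cot\alpha\,\cot\beta=-1+\cot(\alpha-\beta)\,(\cot\beta-\cot\alpha)
\end{equation}
removes products of the two different cotangents, and $\cot\pi(\nu_+-\nu_-)$ is
analytic at $p=\infty$. Each $\nu_\pm=p+O(1)$ is a local coordinate at infinity. By
(ii), for large $|p|$ we can therefore write
\begin{equation}\label{dec}
h\,dp=h_0(p)\,dp+\sum_{\pm}\sum_{j\ge0}c_{\pm,j}(\nu_\pm)\,
\partial_{\nu_\pm}^j(\pi\cot\pi\nu_\pm)\,d\nu_\pm\ .
\end{equation}
The sum is finite, and $h_0$ and $c_{\pm,j}$ are meromorphic at infinity. The
cotangents tend to opposite constants as ${\rm Im}\,p\to\pm\infty$. Hence $h_0$ is
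the average of the two asymptotic expansions of $h$. As $y$ is odd, for even $r$ the
coefficient of $1/p$ in $h_0$ is the corresponding order of $m_r$.

Now add the residues of $h$ at $0,\pm k$ and at all $p_a$ with $|n_a|\le N$. The
result is this coefficient plus the contour integrals of the $\pm$ terms of
(\ref{dec}) over $|\nu_\pm|=N+\frac12$. After integration by parts, these integrals
are combinations of
\begin{equation}
\oint_{|\nu|=N+1/2}\frac{d\nu}{2\pi i}\ \nu^j\,\pi\cot\pi\nu\ .
\end{equation}
For $j\ge0$ this is $\sum_{|n|\le N}n^j$, an odd polynomial in $N+\frac12$. For $j<0$
it tends to zero. Neither case contributes a constant term, which gives (\ref{mres}).

The same argument shows that in each of the two families the residue is a Laurent
series in $n_a$ at large $|n_a|$. So the total for $|n_a|=n$ has an expansion in even
powers of $n$. It also follows that the regulated sum does not change if the cutoff
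is placed on $|n_a\pm k|$ instead of $|n_a|$.

\section{Small $q$ expansion}

For small $q$ it is convenient to treat together the two poles near each integer
$m$. In this appendix $p$ and $m$ are measured in units of $k$, so that
$m\in{\mathbb Z}/k$ and $m\ne0,\pm1$. Put $p=m+t$. Let $\tilde y(m+t)$ and
$\tilde y(\sigma+t)$, $\sigma=\pm1$, denote $y$ with the poles near $t=0$ removed, and
write
\begin{equation}
f=\chi(t)\,e^{-\int\tilde y}\ ,\qquad
\chi=\frac1{t^2}\Big(1+\frac{\chi_1}{t}+\frac{\chi_2}{t^2}+\dots\Big)\ ,\qquad
\tilde y(m+t)-\tilde y(\sigma+t)=\sum_{i\ge0}D_i\,t^i\ .
\end{equation}
The two poles contribute $2m^2+2m\chi_1+2\chi_2-\chi_1^2$ to $m_2/k^2$. The regulated
sum of $2m^2$ is $-4$.

In each order $\chi$ is a rational function, equal to the sum of its principal parts
$\chi^{(\sigma)}$ at the two poles. Condition (\ref{local}) says that
$(t\partial_t+M+2-t\sum_iD_it^i)\chi^{(\sigma)}$ has no pole. If
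$\chi^{(\sigma)}\propto\sum_jr_jt^{-1-j}$ with $r_0=1$, this means
\begin{equation}
(M+1-j)\,r_j=\sum_{i\ge0}D_i\,r_{j+1+i}\ .
\end{equation}
Since $\chi$ has no $1/t$ term, $\chi_j=[r_{j+1}]/[r_1]$, where $[\,\cdot\,]$ is the
difference of the values at $\sigma=1$ and $\sigma=-1$.

We count $q$ and $1/J$ as being of the same order. With $\beta=D_1/D_0^2$ and
$\gamma=D_2/D_0^3$, iteration gives
\begin{align}
r_1&=\frac{M+1}{D_0}\big[1-M\beta+M(2M-1)\beta^2-M(M-1)\gamma+\dots\big]\ ,\nonumber\\
r_2&=\frac{(M+1)M}{D_0^2}
\big[1-(2M-1)\beta+(5M^2-7M+3)\beta^2-2(M-1)^2\gamma+\dots\big]\ ,\\
r_3&=\frac{(M+1)M(M-1)}{D_0^3}\big[1-3(M-1)\beta+\dots\big]\ .\nonumber
\end{align}
Let $K=J+1$. At lowest order $D_0=K(1/m-\sigma)$, so that
$\chi_1=-2Mm/[K(m^2-1)]$ and
\begin{equation}
y=\frac Kp+\frac{2M}{p(p^2-1)}+2\pi k\cot\pi kp
-\frac{2M}{K}\sum_{l\ne\pm1}\frac{l}{(l^2-1)(p-l)^2}+\dots\ ,
\end{equation}
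with $l\in{\mathbb Z}/k$. Sums over $l$ are done by residues, using
$\pi k\cot\pi kt=1/t-\xi t/3-\xi^2t^3/45-\dots$. With $d=m^2-1$ this gives, to the
required order,
\begin{align}
D_0&=K\Big(\frac1m-\sigma\Big)+M\Big(\frac{2}{md}+\frac{3\sigma}{2}\Big)
+\frac MK\Big[\frac{8m}{d^2}+\frac{24m}{d^3}-\frac{2\xi m}{3d}
-\sigma\Big(\frac14-\frac\xi6\Big)\Big]\ ,\nonumber\\
D_1&=\frac{Kd}{m^2}-M\Big[\frac{2(3m^2-1)}{m^2d^2}+\frac74\Big]\ ,\qquad\quad
D_2=K\Big(\frac1{m^3}-\sigma\Big)\ .
\end{align}
In terms of $w=m^2/d$ we then find
\begin{align}
2m\chi_1+2\chi_2-\chi_1^2={}&-\frac{4Mw}{K}
-\frac{M^2(16w^3-32w^2+14w)+M(24w^2-14w)}{K^2}\nonumber\\
&-\frac{M^3}{K^3}\big(128w^5-448w^4+560w^3-290w^2+48w\big)\nonumber\\
&-\frac{M^2}{K^3}\Big(128w^5-32w^4-468w^3+462w^2-98w
-\tfrac{16}{3}\xi w^3+4\xi w^2\Big)\nonumber\\
&-\frac{M}{K^3}\big(192w^3-216w^2+46w\big)+\dots\ .
\end{align}
The regulated sum of $w^j$ over $m$ is $W_j=-2\Res_{m=1}w^j\,\pi k\cot\pi km$:
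\begin{gather}
W_1=-\frac32\ ,\qquad W_2=-\frac{11}{8}+\frac\xi6\ ,\qquad
W_3=-\frac{21}{16}+\frac{3\xi}{8}\ ,\nonumber\\
W_4=-\frac{163}{128}+\frac{29\xi}{48}+\frac{\xi^2}{360}\ ,\qquad
W_5=-\frac{319}{256}+\frac{325\xi}{384}+\frac{\xi^2}{96}\ .
\end{gather}
The summand for $m_4/k^4$ is $2m^4+4m^3\chi_1+\dots$. Summing and expanding in $1/J$,
\begin{align}
\frac{m_2}{k^2}={}&2M+\frac{6M}{J}
+\frac{(6-4\xi)M-(2+\frac23\xi)M^2}{J^2}\nonumber\\
&+\frac{(6-28\xi)M-(\frac{13}{4}-\frac{28}{3}\xi-\frac{4}{45}\xi^2)M^2
-(\frac{11}{4}-\frac23\xi+\frac{4}{45}\xi^2)M^3}{J^3}+\dots\ ,\\
\frac{m_4}{k^4}={}&2M+\frac{28M}{J}+\dots\ .
\end{align}
Substitution in (\ref{en}) gives (\ref{fixM}) and (\ref{small}). In particular,
\begin{equation}
\frac{R_2}{k^2}=(3-2\xi)\,q-\Big(\frac{13}{16}-\frac{7\xi}{3}-\frac{\xi^2}{45}\Big)q^2
+\dots\ ,\qquad \frac{R_3}{k^2}=(3-14\xi)\,q+\dots\ .
\end{equation}
Expanding the individual terms of (\ref{R2}) in $q$ gives the same result for $R_2$.

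\section{$M=2$ case: direct solution of Bethe equations}

This computation does not use (\ref{main}). Write the four momentum-carrying roots as
$\pm\frac\pi t(1+\delta)$ and $\pm\frac\pi t(1-\delta)$, and let
$Q=v^2+\pi^2+\pi^2\rho/t^2$. The auxiliary Bethe equations require that
$P\propto\tilde Q^{[1]}Q^{[-1]}-\tilde Q^{[-1]}Q^{[1]}$ for an odd cubic $\tilde Q$.
This gives
\begin{equation}
3\rho^2+2(1+\delta^2+2t^2)\,\rho=(1-\delta^2)^2\ .
\end{equation}
The branch with imaginary auxiliary roots is
$\rho=\frac13-\frac23\delta^2+\frac14\delta^4-\frac13t^2+\dots$. The remaining Bethe
equations are
\begin{equation}
(J-1)\arctan\frac{t}{1+\delta}-\arctan t-\arctan\frac t\delta
+\arctan\frac{2t(1+\delta)}{(1+\delta)^2+\rho}=\pi k
\end{equation}
and the same equation with $\delta\to-\delta$. Their sum and difference can be solved
in powers of $\eta=1/(J-1)$:
\begin{align}
\delta^2&=-\eta-\Big(\frac14+\frac\xi3\Big)\eta^2
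-\Big(\frac14+\frac{5\xi}{3}+\frac{4\xi^2}{45}\Big)\eta^3+\dots\ ,\\
\frac{\pi k\eta}{t}&=1-\frac\eta2-\frac{2\xi}{3}\eta^2-\frac{4\xi^2}{45}\eta^3+\dots\ .
\end{align}
The energy is
\begin{align}
\ve=\frac{2}{\pi^2}\sum_\pm\frac{t^2}{(1\pm\delta)^2+t^2}
&=4k^2\eta^2\Big[1-2\eta+\Big(2-\frac{2\xi}{3}\Big)\eta^2
-\Big(\frac{11}{4}-\frac{10\xi}{3}+\frac{4\xi^2}{45}\Big)\eta^3+\dots\Big]\nonumber\\
&=k^2\Big[\frac{4}{J^2}-\frac{4+\frac83\xi}{J^4}
-\frac{11-\frac83\xi+\frac{16}{45}\xi^2}{J^5}+\dots\Big]\ ,
\end{align}
which is (\ref{fixM}) at $M=2$.

\end{document}
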